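\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lk}{lk}\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Prod}{Prod}

\title{Endomorphisms of Artin groups of types $E$ and $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the endomorphisms of the Artin groups of spherical types $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$, and of their central quotients. Every endomorphism with non-cyclic image is conjugate to one that sends each standard generator $s$ to $s^{\pm1}z^k$, where $z$ generates the center. The proof rests on a rigidity property of the Lawrence--Krammer representation and uses no mapping class groups.

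\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36, secondary: 20F55, 20F28.

\smallskip\noindent
{\bf Keywords\ \ } Exceptional Artin groups, endomorphisms, Lawrence--Krammer representation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Coxeter graph} $\Gamma$ with finite vertex set $S$ assigns to each pair of distinct vertices $s,u$ a label $m_{s,u}\in\{2,3,\dots,\infty\}$. The pairs with label at least $3$ are its edges. Write $\Prod(a,b,m)$ for the word $aba\cdots$ with $m$ letters. The \emph{Artin group} $A[\Gamma]$ is generated by $S$, subject to the relations
\[
\Prod(s,u,m_{s,u})=\Prod(u,s,m_{s,u})\qquad(m_{s,u}<\infty).
\]
Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W[\Gamma]$. When the latter is finite, $\Gamma$ is \emph{of spherical type}.

The automorphisms of the braid groups were found by Dyer and Grossman~\cite{DG}, and their endomorphisms by Castel~\cite{Cas}, Chen, Kordek and Margalit~\cite{CKM}, and Orevkov~\cite{Or}. Irreducible homomorphisms between braid groups were recently classified in~\cite{DHMS}. Endomorphisms have also been classified in type $D_n$ for $n\ge6$ by Castel and Paris~\cite{CaP}, and in types $\tilde A_n$ for $n\ge4$ and $B_n$ for $n\ge5$ by Paris and Soroko~\cite{PS1,PS2}. The last two authors have since determined the automorphisms in type $D_5$~\cite{PS3}. These classifications of endomorphisms depend on realizing the group inside a mapping class group.

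No such realization is available in the exceptional types. Paris and Soroko ask for a description of the endomorphisms there, and for methods that do without surfaces \cite[Problem~7.3]{PS2}. The closest results we know concern finite quotients: the epimorphisms $A[\Gamma]\to W[\Gamma]$ were classified in~\cite{CoP,FP}, and the smallest non-abelian quotients were studied in~\cite{GHP,HNRSV}.

In this paper we solve the problem for $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$ (Theorems~\ref{main} and~\ref{quot}). These are all the exceptional spherical types except $F_4$, which we do not treat.

Here is the idea. The Lawrence--Krammer representation $\rho$ depends on parameters $y,t$, and at $y=t=1$ it is the permutation representation on the reflections. Given a non-cyclic endomorphism $\varphi$, we first determine $\rho\circ\varphi$ to first order at this point. In type $E$ we prove that this first-order term determines $\rho\circ\varphi$ up to a change of parameters. Then we look at $t=0$, where $\rho$ detects positivity. This shows that, after a normalization, the image of the Artin monoid is bounded below in the prefix order. Its greatest lower bound conjugates all the images of the generators to generators at once. In type $H$ we show that $\varphi$ extends to the Artin group of type $D_6$ or $E_8$.

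The detection of positivity by $\rho$ is due to Krammer~\cite{Kr} for braid groups, and to Cohen and Wales~\cite{CW} and Digne~\cite{Di} in types $D$ and $E$; see also~\cite{Pa,He}. The expansion of $\rho$ at $y=t=1$, and its first-order term, come from the work of Marin~\cite{Ma1,Ma2}. Our rigidity statement (Proposition~\ref{rigid}) is related to the classification of representations of BMW algebras in~\cite{CGW}, but it assumes no relation beyond those of the Artin group.

Section~\ref{sec2} states the results and Section~\ref{sec3} collects the tools. The proofs for $A[\Gamma]$ are in Section~\ref{sec4}, and those for its central quotient are in Section~\ref{sec5}. Section~\ref{sec6} lists some questions.

\section{Definitions and statements}\label{sec2}

\subsection{Key definitions}
We number the generators $s_1,\dots,s_n$ as follows. In type $E_n$ the vertices $1,3,4,\dots,n$ form a path and $2$ is joined to $4$. In type $H_n$ the vertices $1,\dots,n$ form a path and $m_{s_1,s_2}=5$.

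Let $\Gamma$ be one of $E_6,E_7,E_8,H_3,H_4$, and put $A=A[\Gamma]$. Let $\ell\colon A\to\Z$ be the exponent sum and $\Delta$ the Garside element. By~\cite{BS,De}, the center of $A$ is generated by $z=\Delta^2$ in type $E_6$ and by $z=\Delta$ in the other four types. In the order listed, $\ell(z)=72,63,120,15,60$. Every graph automorphism of $A$ is inner. We denote by $\chi$ the automorphism that inverts every standard generator.

A homomorphism is \emph{cyclic} if its image is cyclic. Two homomorphisms are \emph{conjugate} if they differ by an inner automorphism of the target. A \emph{transvection} of an endomorphism $\varphi$ is an endomorphism $s\mapsto\varphi(s)z^k$, where $k\in\Z$ does not depend on $s$.

\subsection{Results on endomorphisms of $A[\Gamma]$}
In the following statements $\Gamma\in\{E_6,E_7,E_8,H_3,H_4\}$.

\begin{thm}\label{main}
Every endomorphism of $A$ is conjugate to an endomorphism $\varphi$ of one of two types.
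\begin{enumerate}
\item There is $g\in A$ such that $\varphi(s)=g$ for all $s\in S$.
\item There are $\varepsilon\in\{\pm1\}$ and $k\in\Z$ such that $\varphi(s)=s^\varepsilon z^k$ for all $s\in S$.
\end{enumerate}
The type, and the pair $(\varepsilon,k)$ in type \textup{(2)}, are determined by the conjugacy class.
\end{thm}

\begin{corl}\label{inj}
Every non-cyclic endomorphism of $A$ is injective, and its image has finite index $|\varepsilon+k\ell(z)|$. It is surjective exactly when $k=0$. In particular, $\Aut(A)=\Inn(A)\rtimes\langle\chi\rangle$.
\end{corl}

The first step of the proof also handles the other targets of no larger rank.

\begin{prop}\label{other}
Let $\Gamma'\ne\Gamma$ be a Coxeter graph of spherical type with at most as many vertices as $\Gamma$. Then every homomorphism $A\to A[\Gamma']$ is cyclic.
\end{prop}

\subsection{Results on endomorphisms of $A[\Gamma]/Z(A[\Gamma])$}
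Put $\bar A=A/\langle z\rangle$, and let $\bar\chi$ be the automorphism induced by $\chi$.

\begin{thm}\label{quot}
An endomorphism of $\bar A$ either sends all standard generators to one element $g$ with $g^{\ell(z)}=1$, or is conjugate to exactly one of $\mathrm{id}$ and $\bar\chi$. Thus every non-cyclic endomorphism of $\bar A$ is an automorphism.
\end{thm}

\section{Preliminaries}\label{sec3}

In this section $\Gamma$ is of type $A_n$, $D_n$, $E_n$ or $H_n$. We write $A$ and $W$ for its Artin and Coxeter groups, $\pi\colon A\to W$ for the projection, and $P=\ker\pi$. All standard generators are conjugate. So a homomorphism defined on $A$ is cyclic if and only if it is constant on $S$.

\begin{lem}\label{identify}
A homomorphism defined on $A$ is cyclic if the images of two adjacent generators commute. In types $A_4$, $E_n$ and $H_n$ it is also cyclic if it identifies any two generators.
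\end{lem}

\begin{proof}
Two elements satisfying Artin relations of two different lengths among $2,3,5$ are equal. So an equality between the images of adjacent generators spreads along the tree $\Gamma$. In the listed types, for non-adjacent $s,s'$ there is a third vertex $u$ with $m_{s,u}\ne m_{s',u}$. This reduces the second assertion to the first.
\end{proof}

\begin{thm}\label{perfect}
\textup{(1) (Mulholland--Rolfsen~\cite{MR})} In types $E_n$ and $H_n$ the commutator subgroup of $A$ is perfect. Hence a homomorphism from $A$ with solvable image is cyclic.

\textup{(2) (Marin~\cite{Ma1})} The pure Artin group of any graph of spherical type is residually nilpotent. Hence it has no non-trivial perfect subgroup.
\end{thm}

\subsection{Linking numbers}
Let $R$ be the set of reflections of $W$, on which $W$ acts transitively by conjugation. Let $\alpha_r$ be the positive root of $r\in R$, with $\langle\alpha_r,\alpha_r\rangle=2$. A \emph{plane} is the set of reflections of a parabolic subgroup of rank two. It has $2$, $3$ or $5$ elements, and it consists of the reflections in the group generated by any two of them.

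Let $(e_r)$ be the standard basis of $\Z^R$. Put $\one_X=\sum_{r\in X}e_r$ and $\one=\one_R$. The rules $\cro(s)=e_s$ and $\cro(xx')=\cro(x)+\pi(x)\cro(x')$ define a map $\cro\colon A\to\Z^R$. For $x\in P$ put $\lk(x)=\frac12\cro(x)$. Recall that $P$ is the fundamental group of the complement of the complexified mirrors, and that $\lk$ records the linking numbers with them. It induces a $W$-equivariant isomorphism $P/[P,P]\to\Z^R$. We have $\lk(\Delta^2)=\one$ and $\lk\circ\chi=-\lk$.

\begin{lem}\label{link}
\begin{enumerate}
\item Let $w=\pi(x)$ be an involution commuting with $r\in R$. Then $\lk_r(x^2)$ is odd if and only if $w\alpha_r=-\alpha_r$.
\item If $x,x'\in P$ commute and $Y$ is a plane with $|Y|\ge3$, then the restrictions to $Y$ of $\lk(x)$, $\lk(x')$ and $\one$ are linearly dependent.
\item The centralizer of $s\in S$ in $A$ maps onto the centralizer $C_W(s)$. For each plane $Y\ni s$ it contains an element $z_Y\in P$ with $\lk(z_Y)=\one_Y$.
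\item If $x$ is a positive word, then its letters generate the same subgroup of $W$ as the support of $\cro(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\lk_r(x^2)=\cro_r(x)$, which is odd exactly when $w^{-1}\alpha_r<0$.

(2) The mirrors of $Y$ lie in a pencil. The pencil maps the complement of the mirrors to a sphere with $|Y|$ punctures. This gives a homomorphism from $P$ to a free group, which induces the restriction map $\Z^R\to\Z^Y/\Z\one_Y$ on abelianizations. Commuting elements of a free group are powers of a common element.

(3) If $u\in S$ and $w\alpha_u=\alpha_s$, then the reduced positive lift $\tilde w$ of $w$ satisfies $\tilde wu=s\tilde w$. Taking $u=s$ gives the first assertion. For the second, choose $X=\{u,u'\}\subset S$ and $w$ such that $w\alpha_u=\alpha_s$ and $w$ carries the plane of $X$ to $Y$. Take $z_Y=\tilde w\Delta_X^2\tilde w^{-1}$, where $\Delta_X$ is the Garside element of $\langle X\rangle$.

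(4) If $x=u_1\cdots u_k$, then the support consists of the reflections $u_1\cdots u_i\cdots u_1$.
\end{proof}

\subsection{Positivity, parabolic subgroups and folding}
Let $A^+$ be the Artin monoid, and write $x\preccurlyeq x'$ if $x^{-1}x'\in A^+$. This is a left-invariant lattice order~\cite{BS,De}. Put $\inf(x)=\max\{k\mid\Delta^k\preccurlyeq x\}$, so that $\inf(xx')\ge\inf(x)+\inf(x')$. We call a subset of $A$ \emph{bounded} if $\inf$ is bounded below on it.

\begin{lem}\label{meet}
Every bounded submonoid $M$ of $A$ is conjugate into $A^+$.
\end{lem}

\begin{proof}
The exponent sum is bounded below on the meets of finite subsets of $M$. So $M$ has a greatest lower bound $g$. For $x\in M$, the element $xg$ is the greatest lower bound of $xM\subset M$. Hence $g\preccurlyeq xg$, that is, $g^{-1}xg\in A^+$.
\end{proof}

A \emph{parabolic subgroup} of $A$ is a conjugate of a subgroup generated by a subset of $S$.

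\begin{thm}\label{parab}
\textup{(1) (Cumplido--Gebhardt--Gonz\'alez-Meneses--Wiest~\cite{CGGW})} The intersection of two parabolic subgroups is parabolic. A parabolic subgroup containing $x^k$, with $k\ne0$, contains $x$.

\textup{(2) (Blufstein--Paris~\cite{BP})} A parabolic subgroup contained in a parabolic subgroup $Q$ is a parabolic subgroup of $Q$.
\end{thm}

Now let $\Gamma=H_3$ or $H_4$, let $\hat\Gamma=D_6$ or $E_8$ respectively, and let $\omega=(1+\sqrt5)/2$. Compose the inner product with the map $a+b\omega\mapsto a$. Then the vectors $\pm\alpha_r,\pm\omega\alpha_r$ form a root system of type $\hat\Gamma$, with simple roots $\alpha_s,\omega\alpha_s$ (see~\cite{MP}). Let $\dot r,\ddot r\in\hat W$ be the reflections in $\alpha_r$ and $\omega\alpha_r$. The group $W$ embeds in $\hat W$ by $r\mapsto\dot r\ddot r$. It has two orbits on $\hat R$, formed by the $\dot r$ and by the $\ddot r$.

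For $r\ne u$, consider the $2\times2$ matrix with rows $\dot r,\ddot r$ and columns $\dot u,\ddot u$, with entry $1$ for a non-commuting pair and $0$ otherwise. According as $|\langle\alpha_r,\alpha_u\rangle|$ is $0$, $1$, $\omega$ or $\omega^{-1}$, this matrix is
\begin{equation}\label{blocks}
0,\qquad I,\qquad J=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad J'=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\end{equation}
The real symmetric matrices $J^2$ and $J'^2$ do not commute, so they have no common eigenvector.

\begin{thm}[Crisp~\cite{Cr}, Godelle~{\cite[Theorem~2.10]{Go}}]\label{fold}
The rule $s\mapsto\dot s\ddot s$ defines an injective homomorphism $\iota\colon A\to\hat A$. It preserves the Garside element and normal forms. In particular, it preserves $\inf$.
\end{thm}

Both the $\dot r$-entry and the $\ddot r$-entry of $\cro(\iota x)$ are equal to $\cro_r(x)$.

We will use coordinates for $H_3$. Up to sign and a common factor, its roots are
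\begin{gather*}
r_1=(2,0,0),\qquad r_2=(0,2,0),\qquad r_3=(0,0,2),\\
u_{ij}=(\omega,i,j\omega^{-1}),\qquad v_{ij}=(\omega^{-1},i\omega,j),\qquad w_{ij}=(1,i\omega^{-1},j\omega),
\end{gather*}
where $i,j\in\{\pm1\}$. We use the same names for the reflections. The group $W$ contains the sign changes and the cyclic permutations of the coordinates. Every plane of $H_4$ lies in a parabolic subgroup of type $H_3$.

\subsection{The Lawrence--Krammer representation}\label{lksec}
Let $\Gamma$ be of type $A_n$, $D_n$ or $E_n$. Put $\Lambda=\Q[y^{\pm1},t^{\pm1}]$ and $K=\Q(y,t)$. For $s\in S$ define an endomorphism $F_s$ of $\Lambda^R$ by
\[
F_se_r=\begin{cases}
0&\text{if }r=s,\\
e_r&\text{if }\langle\alpha_s,\alpha_r\rangle=0,\\
y\,e_{srs}&\text{if }\langle\alpha_s,\alpha_r\rangle=1,\\
(1-y)e_r+e_{srs}&\text{if }\langle\alpha_s,\alpha_r\rangle=-1.
\end{cases}
\]

\begin{thm}[Paris~{\cite[Theorem~3.2]{Pa}}; see also \cite{Kr,CW,Di}]\label{LK}
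There are linear forms $f_s$, with coefficients in $\Q[y^{\pm1}]$, such that $\rho(s)=F_s+t\,e_s\otimes f_s$ defines a representation $\rho\colon A\to\GL(\Lambda^R)$. We have $f_s(e_s)=1$, and $y-1$ divides $f_s(e_r)$ for $r\ne s$. For $u\in S\setminus\{s\}$ we have $f_s(e_u)=0$, and $f_s(e_{sus})=y-1$ if $m_{s,u}=3$.
\end{thm}

In the notation of~\cite{Pa}, $t=xy^2$ and $f_s=y^{-2}T(s,\cdot)$. The properties of $f_s$ are read from the formulas (D1)--(D9) there. The eigenvalues of $\rho(s)$ are $1$, $-y$ and $t$, the last being simple.

Let $\val$ be the $t$-adic valuation of $K$. The valuation of a matrix is the least valuation of its entries. The next result is Krammer's length formula; we include a proof in the present conventions.

\begin{prop}\label{detect}
For all $x\in A$ we have $\val\rho(x)=\inf(x)$.
\end{prop}

\begin{proof}
For $x\in A^+$ let $F(x)$ be the value of $\rho(x)$ at $t=0$. Let $(e_r^*)$ be the dual basis. Then $e_s^*F_s=0$, and $e_r^*F_s=e_{srs}^*$ when $\langle\alpha_s,\alpha_r\rangle=1$. Given $r$, lower the height of $\alpha_r$ by simple reflections until it becomes negative. This produces a reduced word $x$ with $e_r^*F(x)=0$. Hence $F(\Delta)=0$. Since $\ell(\Delta)=|R|$, the matrix $t^{-1}\rho(\Delta)$ has determinant of valuation $0$, and so it is invertible over the valuation ring.

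It remains to show that $e_s^*F(x)\ne0$ if $x\in A^+$ and $s\not\preccurlyeq x$. Put $y=\frac12$, so that all entries are non-negative, and use induction on $\ell(x)$. Write $x=ux'$ with $u\in S\setminus\{s\}$. If $m_{s,u}=2$, then $s\not\preccurlyeq x'$ and $e_s^*F_u=e_s^*$. If $m_{s,u}=3$, then $e_s^*F_u=(1-y)e_s^*+y\,e_{sus}^*$, which settles the case $s\not\preccurlyeq x'$. Otherwise $x'=sx''$ with $u\not\preccurlyeq x''$, and $e_s^*F_uF_s=y\,e_u^*$.
\end{proof}

\begin{lem}\label{mono}
Let $x\in P$ have non-negative linking numbers. Suppose that all eigenvalues of $\rho(x^d)$ lie in $K$ for some $d\ge1$. Then $x$ is conjugate to an element of $A^+$.
\end{lem}

\begin{proof}
These eigenvalues and their inverses are integral over $\Lambda$. So they are units of $\Lambda$, of the form $cy^it^j$ with $c\in\Q$. At $y=1$ the matrix $\rho(x^d)$ is diagonal, with entries $t^{2d\lk_r(x)}$. Hence all the exponents $j$ are non-negative. By the Cayley--Hamilton theorem and Proposition~\ref{detect}, the set $\{x^k\mid k\ge0\}$ is bounded. Apply Lemma~\ref{meet}.
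\end{proof}

Fix a real transcendental number $\kappa>|R|$ and put $\oo=\C[[h]]$. Embed $K$ in $\C((h))$ by
\[
y=1+h,\qquad t=1+\kappa h.
\]
Let $V=\C^R$, with the permutation action of $W$. Then $\rho$ acts on $V\otimes\oo$, and $\rho\equiv\pi\pmod h$.

Define a symmetric bilinear form $G$ on $V$ by $G(e_r,e_r)=2\kappa$, by $G(e_r,e_u)=1$ if $ru\ne ur$, and by $G(e_r,e_u)=0$ otherwise. It is positive definite on $\R^R$. Put
\[
\tau_r=1-r+e_r\otimes G(e_r,\cdot).
\]
This operator is self-adjoint. It is $2\kappa$ on $e_r$, it is $2$ on the $(-1)$-eigenspace of $r$, and it is $0$ on the orthogonal complement of these two spaces. We have
\begin{equation}\label{first}
\rho(x)\equiv1+h\sum_{r\in R}\lk_r(x)\,\tau_r\pmod{h^2}\qquad(x\in P).
\end{equation}
Indeed, the coefficient of $h$ is an equivariant homomorphism on $P$. So it suffices to check \eqref{first} for $x=s^2$ on the vectors $e_u$ with $u\in S$, where it follows from Theorem~\ref{LK}.

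For $X\subset R$ let $V_X$ be the span of the $e_r$ with $r\in X$. Let $\Pi_X$ be the $G$-orthogonal projection onto $V_X$, and put $\tau_X=\sum_{r\in X}\tau_r$.

\begin{lem}\label{proj}
Let $X$ be the set of reflections of a parabolic subgroup whose irreducible factors all have the same type. Then $\tau_X$ is scalar on $V_X$, it commutes with $\tau_r$ for $r\in X$, and $\Pi_X$ is a polynomial in $\tau_X$.
\end{lem}

\begin{proof}
For $r\in X$ we find $\tau_Xe_r=(2\kappa+N)e_r$, where $N$ is the number of elements of $X$ not commuting with $r$. As $\tau_X$ is self-adjoint and commutes with $r$, it commutes with $\tau_r$. On $V/V_X$ it acts as $\sum_{r\in X}(1-r)$, whose eigenvalues are integers. So $V_X$ is a whole eigenspace of $\tau_X$.
\end{proof}

We will use two elementary facts about operators on $V\otimes\oo$. First, the commutant of a set of operators is a saturated submodule, so its rank is at most the dimension of the commutant of their reductions modulo $h$. Second, by Hensel's lemma, the decomposition of $V$ into generalized eigenspaces of the reduction of an operator lifts to $V\otimes\oo$. The corresponding projections are polynomials in the operator.

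\section{Proofs for endomorphisms of $A[\Gamma]$}\label{sec4}

\subsection{The induced homomorphism to $W$}
For a homomorphism $\psi$ defined on $A$ we write $g_i=\psi(s_i)$.

\begin{lem}\label{dim3}
Let $\Gamma$ be of type $A_n$, $D_n$ or $E_n$ and contain $A_4$. Every complex representation of $A[\Gamma]$ of dimension at most $3$ with finite image is cyclic.
\end{lem}

\begin{proof}
By Lemma~\ref{identify} we may take $\Gamma=A_4$, numbered along the path. Suppose that $\psi$ is non-cyclic, and fix an invariant Hermitian form. The element $g_1$ is not scalar and commutes with the non-commuting pair $g_3,g_4$. So the dimension is $3$, and $g_i=a+bp_i$ for scalars $a,b$ and orthogonal projections $p_i$ of rank one. The $p_i$ are distinct, so $p_ip_j=0$ when $|i-j|\ge2$.

The three pairs $(p_i,p_{i+1})$ are conjugate, so they share the number $c=\tr(p_ip_{i+1})\in[0,1]$. Unit vectors in the images of the four $p_i$ have Gram determinant $1-3c+c^2$, which must vanish. Thus $c=(3-\sqrt5)/2$. A Galois conjugate of $\psi$ then has finite image and $c=(3+\sqrt5)/2>1$, which is impossible.
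\end{proof}

\begin{lem}\label{orth}
Let $\psi\colon A[E_n]\to O(n)$ be non-cyclic with finite image. Then there is a sign $\varepsilon$ such that the $\varepsilon g_i$ are the reflections in the simple roots of a root system of type $E_n$.
\end{lem}

\begin{proof}
Put $S_1=\{2,4,5,\dots,n\}$ and $S_n=\{1,\dots,n-2\}$. These sets index the other generators commuting with $s_1$ and with $s_n$. Both span connected graphs containing $A_4$.

The generators indexed by $S_n$ act non-cyclically on some complex eigenspace of $g_n$. That eigenspace has dimension at least $4$ by Lemma~\ref{dim3}. The same argument shows that a representation of $A[E_6]$ of dimension $4$ with finite image is cyclic, since otherwise $s_6$ would act as a scalar. So for $n=8$ the eigenspace has dimension at least $5$. In every case its dimension exceeds $n/2$ and its codimension is at most $3$. Its eigenvalue is therefore a sign $\varepsilon$.

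Let $U\ne0$ be the orthogonal complement of the vectors fixed by $\psi([A,A])$. It has no non-zero invariant subspace on which $A$ acts cyclically. The spaces $M_i=(g_i-\varepsilon)U$ have a common dimension $d\in\{1,2,3\}$. By Lemma~\ref{dim3}, the $g_j$ with $j\in S_1$ all agree on $M_1$, and the $g_j$ with $j\in S_n$ all agree on $M_n$. Now $n\in S_1$, $1\in S_n$, and the two sets overlap and cover all indices. So $M_1\cap M_n$ is invariant and $A$ acts cyclically on it. It is therefore zero, and $M_1\perp M_n$ because $g_1$ and $g_n$ commute. All pairs of distinct commuting generators of $A[E_n]$ are conjugate. Hence $M_i\perp M_j$ whenever $m_{s_i,s_j}=2$.

For $n=7$ the spaces $M_2,M_3,M_5,M_7$ are mutually orthogonal, so $d=1$. Suppose that $n\in\{6,8\}$ and $d\ge2$. Then $\R^n$ is the orthogonal sum of $M_1,M_4,M_6$ and, if $n=8$, $M_8$. This forces $M_2=M_4$, and so $M_3\perp M_4$. Then $g_3$ and $g_4$ commute on $U$, a contradiction.

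So the $\varepsilon g_i$ act on $U$ as distinct reflections satisfying the Coxeter relations. Since $\Gamma$ is a tree, we can choose their roots with the Gram matrix of the simple roots of $E_n$. In particular $U=\R^n$.
\end{proof}

\begin{prop}\label{finite}
Let $\Gamma\in\{E_6,E_7,E_8,H_3,H_4\}$ and let $\psi\colon A\to W$ be non-cyclic. If $\Gamma=H_3$, assume that $\psi=\pi\varphi$ for an endomorphism $\varphi$. Then there are a central element $c\in W$ and an automorphism $\theta$ of $W$, with $\theta(R)=R$, such that $\psi(s)=c\,\theta(s)$ for all $s\in S$.
\end{prop}

\begin{proof}
In types $E_7$ and $E_8$ we have $-1\in W$, and Lemma~\ref{orth} applies. In type $E_6$ it gives $\varepsilon=1$. Indeed, if the negative of a reflection lay in $W$, it would be a product of five mutually orthogonal reflections, and $E_6$ has at most four.

In type $H$ we have $-1\in W$, and it suffices to show that $g_1$ or $-g_1$ is a reflection. For then we obtain distinct reflections satisfying the Coxeter relations. The Gram matrix of suitably chosen roots is that of the simple roots or its Galois conjugate, so these reflections define an automorphism of $W$.

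Let $\Gamma=H_4$. If $\det g_1=1$, then $\psi$ takes values in the rotation subgroup, whose quotient by $\{\pm1\}$ is $\mathfrak A_5\times\mathfrak A_5$. Non-trivial elements of $\mathfrak A_5$ have abelian centralizers, and $g_1$ commutes with $g_3,g_4$. So both projections to $\mathfrak A_5$ are cyclic by Lemma~\ref{identify}, and $\psi$ is cyclic by Theorem~\ref{perfect}. Hence $\det g_1=-1$, and $g_1$ has eigenvalues $1,-1,\xi,\bar\xi$. Its centralizer is not abelian, so one eigenvalue is repeated and $\xi=\pm1$.

Let $\Gamma=H_3$, so that $W=\mathfrak A_5\times\{\pm1\}$. After a transvection the image of $\psi$ lies in $\mathfrak A_5$, and it equals $\mathfrak A_5$ because it is not solvable. If $g_1$ has order $2$, then $-g_1$ is a reflection. Otherwise the centralizer of $g_1$ is $\langle g_1\rangle=\langle g_3\rangle$, so $g_2$ and $g_3$ generate $\mathfrak A_5$. Put $x=\varphi(s_2s_3s_2)$. Its square commutes with $\varphi(s_2)$ and $\varphi(s_3)$. So $\pi(x)^2=1$, and $\lk(x^2)$ is invariant under $\mathfrak A_5$, hence constant. But $\pi(x)\ne1$, because it conjugates $g_2$ to $g_3$. Thus $\pi(x)$ is a half-turn, which fixes one root and negates another. This contradicts Lemma~\ref{link}(1).
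\end{proof}

\subsection{The action on linking numbers}
Call an endomorphism $\varphi$ \emph{normalized} if $\pi\varphi=\theta\pi$ for an automorphism $\theta$ of $W$ preserving $R$, and if there is an integer $\lambda>0$ such that
\[
\lk(\varphi(s)^2)=\lambda\,e_{\theta(s)}\qquad(s\in S).
\]
In that case $\lk\varphi(x)=\lambda\,\theta(\lk x)$ for all $x\in P$. Note that $\theta$ permutes the planes.

\begin{prop}\label{normal}
Let $\Gamma\in\{E_6,E_7,E_8,H_3,H_4\}$. Every non-cyclic endomorphism of $A$ becomes normalized after a transvection, possibly followed by $\chi$.
\end{prop}

\begin{proof}
If $\pi\varphi$ were cyclic, then $\varphi([A,A])$ would be a perfect subgroup of $P$, and $\varphi$ would be cyclic by Theorem~\ref{perfect}. The center of $W$ is generated by $\pi(z)$. So by Proposition~\ref{finite} we may assume that $\pi\varphi=\theta\pi$.

Define a $W$-equivariant endomorphism $L$ of $\Z^R$ by $L(\theta(\lk x))=\lk\varphi(x)$. By Lemma~\ref{link}, it has two properties.
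\begin{enumerate}
\item[(a)] The entry $a$ of $L(e_r)$ at $r$ is odd. Its entries at the other reflections commuting with $r$ are even.
\item[(b)] If $Y\ni r$ and $Y'$ are planes with $|Y'|\ge3$, then $L(e_r)$, $L(\one_Y)$ and $\one$ are linearly dependent on $Y'$.
\end{enumerate}
We claim that $L(e_r)$ is constant on $R\setminus\{r\}$.

In type $E$, the group $C_W(r)$ has two orbits on $R\setminus\{r\}$. So $L(e_r)$ has one value $b$ on the reflections commuting with $r$ and one value $c$ on the others. In a parabolic subgroup $\mathfrak S_4$ take $r=(12)$, $Y=\{(12),(13),(23)\}$ and $Y'=\{(23),(24),(34)\}$. On $Y'$ we have
\[
L(e_r)=(c,c,b),\qquad L(\one_Y)=(a+2c,\,b+2c,\,b+2c).
\]
Since $a\ne b$, property (b) gives $b=c$.

In type $H$ it suffices to consider the entries indexed by a parabolic subgroup of type $H_3$. Let $L(e_{r_1})$ have the values $b_2,b_3$ at $r_2,r_3$, and the values $c_1,c_2,c_3$ on the $u_{ij}$, $v_{ij}$, $w_{ij}$. The three cyclic permutations of $(\omega,-1,-\omega^{-1})$ have sum zero, so they form a plane. On it, $L(e_{r_1})$ is $(c_1,c_2,c_3)$ and $L(e_{r_2})$ is a cyclic shift of this vector. The shift has no real eigenvector modulo constants. So (b), with $Y=\{r_1,r_2\}$, gives $c_1=c_2=c_3$. Call this value $c$.

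Now let $Y\ni r_1$ and $Y'\ni r_2$ be planes with five elements. The fifteen reflections fall into five commuting triples, and $Y$ meets each triple once. So $L(\one_Y)$ is $a+4c$ on $Y$, and it is $b_2+4c$ or $b_3+4c$ elsewhere. The plane $Y'$ meets $Y$ in exactly one reflection, which is not $r_2$. By (a), $L(\one_Y)$ is therefore not constant on $Y'\setminus\{r_2\}$. On $Y'$ we have $L(e_{r_1})=c\one+(b_2-c)e_{r_2}$, so (b) gives $b_2=c$. In the same way $b_3=c$.

Thus $L(e_r)=\lambda e_r+\mu\one$, with $\mu$ even and $\lambda$ odd. Multiplying each $\varphi(s)$ by the central element $\Delta^{-\mu}$ makes $\mu=0$. Composing with $\chi$, if necessary, makes $\lambda>0$.
\end{proof}

\subsection{Rigidity in the simply laced case}
In this subsection $\Gamma\in\{D_6,E_6,E_7,E_8\}$. For $s\in R$ let $\mathcal B_s\subset\End(V)$ be the algebra generated by $C_W(s)$, by $\tau_s$, and by the $\tau_Y$ for all planes $Y\ni s$.

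\begin{lem}\label{comm}
Every operator $X$ commuting with $\mathcal B_s$ is a polynomial in $\tau_s$.
\end{lem}

\begin{proof}
Let $Z\ni s$ be a plane with three elements. By Lemma~\ref{proj}, $X$ preserves $V_Z$. There $\tau_s$ has three simple eigenvalues. After subtracting a polynomial in $\tau_s$, we may assume that $X$ vanishes on $V_Z$.

The group $C_W(s)$ permutes these planes $Z$ transitively. So $Xe_u=0$ for every $u$ not commuting with $s$. Let $r\ne s$ commute with $s$, and choose $u$ commuting with neither. (After conjugating $r,s$ into $S$, take the sum of the simple roots strictly between them.) We have $\tau_r=\tau_{\{r,s\}}-\tau_s\in\mathcal B_s$, so $\Pi_r\in\mathcal B_s$. Since $e_r=2\kappa\,\Pi_re_u$, we get $Xe_r=0$.
\end{proof}

For $y',t'\in1+h\oo$, let $\rho_{y',t'}$ be the representation obtained by substituting $y',t'$ for $y,t$.

\begin{prop}\label{rigid}
Let $\lambda\in\C\setminus\{0\}$, and let $\sigma\colon A\to\GL(V\otimes\oo)$ be a representation such that
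\[
\sigma(s)\equiv\pi(s)\pmod h,\qquad\sigma(s^2)\equiv1+\lambda h\tau_s\pmod{h^2}\qquad(s\in S).
\]
Then $\sigma$ is conjugate to $s\mapsto a\,\rho_{y',t'}(s)$ for some $a,y',t'\in\oo$ with
\begin{equation}\label{cong}
a\equiv1,\qquad y'\equiv1+\lambda h,\qquad t'\equiv1+\lambda\kappa h\pmod{h^2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the eigenvalues.}
For $x\in P$ we have $\sigma(x)\equiv1+\lambda h\sum\lk_r(x)\tau_r\pmod{h^2}$. Consider the operators $\sigma(g)$, for $g$ centralizing $s$, together with $(\sigma(x)-1)/h$ for $x=s^2$ and $x=z_Y$. By Lemma~\ref{link}(3), their reductions generate $\mathcal B_s$. So their commutant has rank at most $3$, by Lemma~\ref{comm}.

This commutant contains $\sigma(s)$. It also contains three projections lifting the spectral projections of $\tau_s$, which are polynomials in $(\sigma(s^2)-1)/h$. Hence $\sigma(s)$ is scalar on each of the three summands. Its eigenvalues can be written as $a$, $-ay'$, $at'$, subject to \eqref{cong}.

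Put $\sigma'(s)=a\rho_{y',t'}(s)$. Then $\sigma'$ satisfies the same hypotheses as $\sigma$. Both $\sigma(s)$ and $\sigma'(s)$ are diagonalizable, with the same three eigenvalues.

\emph{Step 2: successive approximation.}
Suppose that $\sigma\equiv\sigma'\pmod{h^k}$, with $k\ge1$. The map
\[
g\longmapsto h^{-k}\bigl(\sigma(g)\sigma'(g)^{-1}-1\bigr)\bmod h
\]
is a cocycle with values in $\End(V)$. On $P$ it has the form $x\mapsto\sum\lk_r(x)\delta_r$, where $r\mapsto\delta_r$ is equivariant. If $\delta=0$, the cocycle factors through the finite group $W$, and so it is a coboundary. Conjugating $\sigma$ by some $1+h^k\Xi$ then gives $\sigma\equiv\sigma'\pmod{h^{k+1}}$.

For $k=1$ we have $\delta=0$ by hypothesis. For $k\ge2$ we will achieve $\delta=0$ through a conjugation congruent to $1$ modulo $h^{k-1}$. The product of all these conjugations converges, and this will finish the proof.

The operators $(\sigma(s^2)-1)/h$ and $(\sigma'(s^2)-1)/h$ differ by $h^{k-1}\delta_s$ modulo $h^k$. They are annihilated by the same cubic polynomial, whose roots are distinct modulo $h$. Hence the diagonal blocks of $\delta_s$, with respect to the eigenspaces of $\tau_s$, vanish. Since $\delta_s$ commutes with $C_W(s)$, and in particular with $s$, it follows that
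\[
\delta_s=v\otimes G(e_s,\cdot)+e_s\otimes b_s,
\]
for a vector $v$ fixed by $C_W(s)$ and a linear form $b_s$.

Since $W$ is transitive on $R$, there is $\Xi\in\End_W(V)$ with $\Xi e_s=-v/\lambda$. Conjugating $\sigma$ by $1+h^{k-1}\Xi$ preserves the congruence modulo $h^k$, and it adds $\lambda[\Xi,\tau_r]$ to $\delta_r$. This removes $v$. So we may assume that $\delta_r=e_r\otimes b_r$ for all $r$. The diagonal blocks still vanish, so $b_r(e_r)=0$.

Let $Y\ni s$ be a plane and put $\delta_Y=\sum_{u\in Y}\delta_u$. The images of $s^2$ and $z_Y$ commute under both $\sigma$ and $\sigma'$. Comparing the coefficients of $h^{k+1}$ in the two commutators gives
\[
[\tau_s,\delta_Y]+[\delta_s,\tau_Y]=0.
\]
Apply this to $e_s$. We have $\delta_se_s=0$, and $e_s$ is an eigenvector of $\tau_Y$. So $(\tau_s-2\kappa)\delta_Ye_s=0$, that is, $\delta_Ye_s\in\C e_s$. But $\delta_Ye_s=\sum_{u\in Y\setminus\{s\}}b_u(e_s)e_u$. Hence $b_u(e_s)=0$ for every $u\in R$, and $\delta=0$ by equivariance.
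\end{proof}

\begin{prop}\label{boundE}
Let $\Gamma\in\{D_6,E_6,E_7,E_8\}$. If $\varphi$ is a normalized endomorphism of $A$, then $\varphi(A^+)$ is bounded.
\end{prop}

\begin{proof}
The permutation of the basis of $V$ given by $\theta$ carries $\tau_r$ to $\tau_{\theta(r)}$. After conjugation by it, $\rho\varphi$ satisfies the hypotheses of Proposition~\ref{rigid}.

In the four types, the eigenvalues $a,-ay',at'$ of $\rho\varphi(s)$ have multiplicities $(21,8,1)$, $(25,10,1)$, $(46,16,1)$ and $(91,28,1)$. The characteristic polynomial has coefficients in $K$ and the multiplicities are distinct, so the eigenvalues lie in $K$. They are thus units of $\Lambda$. Since $cy^it^j\equiv c(1+(i+j\kappa)h)\pmod{h^2}$, the congruences \eqref{cong} force
\[
a=1,\qquad y'=y^\lambda,\qquad t'=t^\lambda.
\]
So $\rho\varphi$ and $\rho_{y^\lambda,t^\lambda}$ are conjugate over $\C((h))$, and therefore over $K$. As $\lambda>0$, the second representation has non-negative valuation on $A^+$. Hence $\val\rho\varphi$ is bounded below on $A^+$, and Proposition~\ref{detect} applies.
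\end{proof}

\subsection{Types $H_3$ and $H_4$}
In this subsection $\Gamma\in\{H_3,H_4\}$. We write $\rho$ for the composite of $\iota$ with the representation of $\hat A$. It acts on $V\otimes\oo$, where now $V=\C^{\hat R}=\C^R\otimes\C^2$.

For $r\in R$ put $\tau_r=\tau_{\dot r}+\tau_{\ddot r}$ and $V_r=V_{\{\dot r,\ddot r\}}$, and let $\Pi_r$ be the projection onto $V_r$. For a plane $Y$, define $V_Y,\tau_Y,\Pi_Y$ using all $\dot r,\ddot r$ with $r\in Y$. These reflections form a parabolic subgroup of type $A_1^4$, $A_2^2$ or $A_4$. Formula \eqref{first} and Lemmas~\ref{mono} and~\ref{proj} remain valid, the conjugation in Lemma~\ref{mono} taking place in $A$ by Theorem~\ref{fold}. The off-diagonal blocks of $G$ are the matrices \eqref{blocks}. Define $\mathcal B_s$ as before.

Fix $s\in R$. The signs by which $\dot s$ and $\ddot s$ act split $V_s^\perp$ into four spaces $V^{++},V^{-+},V^{+-},V^{--}$. They are preserved by $\mathcal B_s$, and $\tau_s$ acts on them by $0,2,2,4$. Each is the direct sum of its intersections with the $V_Y$, for $Y\ni s$. These intersections have dimensions
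\[
(2,0,0,0),\qquad(2,1,1,0),\qquad(3,2,2,1)\qquad\text{for }|Y|=2,3,5.
\]
The numbers of such planes are $2,2,2$ in $H_3$ and $15,10,6$ in $H_4$. So the four spaces have dimensions $(14,6,6,2)$ in $H_3$ and $(68,22,22,6)$ in $H_4$.

\begin{lem}\label{commH}
An operator $X$ commuting with $\mathcal B_s$ acts by a scalar on each of $V^{++}$, $V^{-+}$, $V^{+-}$ and $V^{--}$.
\end{lem}

\begin{proof}
The operator $X$ commutes with $\tau_s$, with all $\Pi_Y$ for $Y\ni s$, and with $\Pi_r$ whenever $r$ commutes with $s$. In $H_4$, the parabolic subgroups of type $H_3$ containing $s$ are permuted transitively by $C_W(s)$, and together they contain all planes through $s$. So we may assume that $\Gamma=H_3$ and $s=r_1$.

The planes through $s$ are $\{s,r_2\}$, $\{s,r_3\}$, and
\[
Z_j=\{s,w_{1,j},w_{-1,-j}\},\qquad Y_j=\{s,u_{1,j},u_{-1,-j},v_{1,j},v_{-1,-j}\}\qquad(j=\pm1).
\]
Each of $r_2,r_3$ exchanges $Z_1$ with $Z_{-1}$, and $Y_1$ with $Y_{-1}$. The coordinates give the following blocks of $G$ between $w_{ij}$ and the reflections with indices $i',j'$:
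\[
\begin{array}{c|cccc}
(ii',jj')&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\\hline
w_{i'j'}&2\kappa I&J'&J&I\\
u_{i'j'}&J&J'&I&0\\
v_{i'j'}&J&0&J'&I
\end{array}
\]
The blocks between $r_2$ and the reflections $u_{ij},v_{ij},w_{ij}$ are $I,J,J'$. For $r_3$ they are $J',I,J$.

The space $V^{--}$ is the sum of two lines, one in each $V_{Y_j}$. Both are preserved by $X$ and they are exchanged by $r_3$. So $X$ is scalar on $V^{--}$.

On $V_{r_2}$, the operators $\Pi_{r_2}\Pi_{Z_1}$ and $\Pi_{r_2}\Pi_{Z_1}\Pi_{r_3}\Pi_{Z_1}$ are non-zero multiples of $J'^2$ and $J'J^2J'$. These real symmetric matrices do not commute, so $X$ is scalar on $V_{r_2}$. The $\mathcal B_s$-module generated by $V_{r_2}$ contains $\Pi_{Z_j}V_{r_2}=V_{Z_j}\cap V^{++}$, and hence $V_{r_3}$. It also contains $\Pi_{Y_j}(V_{r_2}+V_{r_3})$. The dimension of this last space is the rank of $\left(\begin{smallmatrix}I&J\\J'&I\end{smallmatrix}\right)$, which is $3$. So the module is all of $V^{++}$, and $X$ is scalar there.

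Finally, put $d_j=e_{w_{1,j}}-e_{w_{-1,-j}}\in\C^R$. The $(-1)$-eigenspace of $s$ in $V_{Z_j}$ is $d_j\otimes\C^2$, and $G$ is a multiple of the standard form on it. The pairing between $d_1\otimes\C^2$ and $d_{-1}\otimes\C^2$ is $2(J'-J)=\mathrm{diag}(2,-2)$. So $r_3\Pi_{Z_{-1}}$ acts on $d_1\otimes\C^2$ as a non-zero multiple of $\mathrm{diag}(1,-1)$. Hence $d_1\otimes(1,0)\in V^{-+}$ and $d_1\otimes(0,1)\in V^{+-}$ are eigenvectors of $X$.

The pairing between the $(-1)$-eigenspaces of $s$ in $V_{Y_1}$ and in $V_{Z_1}+V_{Z_{-1}}$ is twice the matrix
\[
\begin{pmatrix}J&J'-I\\J-I&-J'\end{pmatrix}
=\begin{pmatrix}0&1&0&1\\1&1&1&-1\\-1&1&-1&-1\\1&0&-1&0\end{pmatrix},
\]
which is invertible. So $\Pi_{Y_1}$ maps the second of these spaces onto the first. It follows that our two eigenvectors generate the $\mathcal B_s$-modules $V^{-+}$ and $V^{+-}$.
\end{proof}

\begin{lem}\label{dihedral}
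Let $Q=\langle a,b\rangle$ be the Artin group with two generators and label $m\in\{3,5\}$. Let $x,x'\in Q$ be non-commuting elements satisfying the Artin relation of length $m$. If $x$ is conjugate to $a^\lambda$ with $\lambda\ge1$, then $\lambda=1$ and the pair $(x,x')$ is conjugate to $(a,b)$.
\end{lem}

\begin{proof}
We work modulo the center, in the free product $\langle p\rangle*\langle q\rangle\simeq\Z/m*\Z/2$, where $p=ab$ and $q=\Prod(a,b,m)$. We have $a=p^{-k}q$, with $m=2k+1$. Put $p'=xx'$ and $q'=\Prod(x,x',m)$. The element $p'^m=q'^2$ commutes with $x$ and $x'$. Non-trivial elements of the free product have cyclic centralizers, while $x$ and $x'$ do not generate a cyclic group. So $p'$ has order $m$ and $q'$ has order $2$.

After conjugation we have $p'=p^j$ and $q'=wqw^{-1}$. Here the reduced word $w$ is either empty, or begins with $q$ and ends with a power of $p$. Then $x=p^{-jk}wqw^{-1}$ is cyclically reduced, so it is a cyclic permutation of $(p^{-k}q)^\lambda$. A non-empty $w$ would produce two different syllables $p^i$ and $p^{-i}$. Hence $w=1$, $\lambda=1$ and $j=1$. So $(x,x')=(a,b)$ modulo the center, and exponent sums give equality in $Q$.
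\end{proof}

\begin{prop}\label{boundH}
Let $\Gamma\in\{H_3,H_4\}$. If $\varphi$ is a normalized endomorphism of $A$, then $\varphi(A^+)$ is bounded.
\end{prop}

\begin{proof}
Put $x_i=\varphi(s_i)$, $T_i=\rho(x_i)$ and $s=\theta(s_1)$. The spaces $V^{\pm\pm}$ below refer to this reflection $s$.

\emph{Step 1: the eigenvalues of $T_1$.}
The reduction of $(T_1^2-1)/h$ is $\lambda\tau_s$. So $V\otimes\oo$ is the direct sum of four $T_1$-invariant summands, which reduce to
\[
V^{++},\qquad V^{-+}\oplus V^{+-},\qquad V^{--},\qquad V_s.
\]
Eigenvalues of $T_1$ on different summands are different.

As in Step~1 of Proposition~\ref{rigid}, $T_1$ commutes with a set of operators that preserve the summands and whose reductions generate $\mathcal B_s$. By Lemma~\ref{commH}, the commutant of this set has rank $1$ on the first and third summands, and rank at most $2$ on the second. So $T_1$ acts by scalars $\xi$ and $\zeta$ on the first and third summands.

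On the second summand there are two possibilities. Either $T_1$ is a scalar $\eta_1=\eta_2$, or it has two eigenvalues $\eta_1\ne\eta_2$ whose spectral projections are defined over $\oo$ and reduce to the projections onto $V^{-+}$ and $V^{+-}$. To see this, subtract a scalar from $T_1$ and divide by a power of $h$, so that the reduction is not scalar, and then apply Hensel's lemma. Let $\mu_1,\mu_2$ be the eigenvalues on the fourth summand.

The absolute Galois group of $K$ permutes the eigenvalues and preserves their multiplicities. The dimensions computed above show that it fixes $\xi$ and preserves $\{\eta_1,\eta_2\}$. It also fixes $\zeta$, unless $\Gamma=H_3$ and $\zeta$ is Galois conjugate to $\mu_1=\mu_2$.

We exclude that case using $T_3$, which commutes with $T_1$ and is conjugate to it. The operator $\tau_{\theta(s_3)}$ vanishes on $V_s$. So both eigenvalues of $T_3$ on the fourth summand equal $\xi$, and its trace there is $2\xi\in K$. Its trace on the third summand is divisible by $h$, because $\theta(s_3)$ exchanges two lines spanning $V^{--}$. These traces are not Galois conjugate, so neither are $\mu_1$ and $\zeta$. We conclude that
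\begin{equation}\label{rational}
\xi,\ \zeta,\ \eta_1\eta_2,\ \mu_1\mu_2\in K,\qquad\text{and }\eta_1\in K\text{ if }\eta_1=\eta_2.
\end{equation}

\emph{Step 2: $x_1$ and $x_2$ lie in a parabolic subgroup of rank two.}
Let $Y$ be the plane containing $\theta(s_1)$ and $\theta(s_2)$. Put $q=(x_1x_2)^5$, so that $\lk(q)=\lambda\one_Y$. Pass to a finite extension of $\C((h))$ containing all the eigenvalues involved. Let $E$ be a generalized eigenspace of $\rho(q)$, with eigenvalue $\nu$, and let $\bar E\subset V$ be the reduction of the lattice of its integral vectors.

The space $E$ is invariant under $T_1$ and $T_2$. So $\bar E$ is invariant under $\langle Y\rangle$, and under $\tau_r$ and $\Pi_r$ for $r\in Y$. In particular $\bar E\cap V_s$ is invariant under the operators $\Pi_s\Pi_r$. Among these are non-zero multiples of $J^2$ and $J'^2$. Hence $\bar E\cap V_s$ is $0$ or $V_s$, and $\mu_1,\mu_2$ occur equally often as eigenvalues of $T_1$ on $E$.

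Suppose that $\eta_1\ne\eta_2$. Then $\bar E$ is invariant under the projections onto $V^{-+}$, $V^{+-}$ and $V^{--}$, and so under $\dot s$ and $\ddot s$ separately. Conjugating by $\langle Y\rangle$, we see that it is invariant under the group $\mathfrak S_5$ generated by all $\dot r,\ddot r$ with $r\in Y$. In this group $\dot s$ and $\ddot s$ are conjugate, so they have the same trace on $\bar E$. Hence $\eta_1$ and $\eta_2$ also occur equally often on $E$.

By \eqref{rational}, in either case $\det(T_1|_E)\in K$. Since $T_1$ and $T_2$ are conjugate in the group they generate,
\begin{equation}\label{det}
\nu^{\dim E}=\det(T_1|_E)^{10}\in K.
\end{equation}
By Lemma~\ref{mono}, $q$ is conjugate to a positive element. By Lemma~\ref{link}(4), it then lies in a parabolic subgroup $Q$ of rank two with $\pi(Q)=\langle Y\rangle$. Both $x_1x_2$ and $\Prod(x_1,x_2,5)$ are roots of $q$. They lie in $Q$ by Theorem~\ref{parab}, and hence so do $x_1$ and $x_2$.

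\emph{Step 3: each pair $(x_i,x_j)$ is conjugate to a pair of standard generators.}
The element $x_1$ lies in the parabolic subgroup $Q\cap x_3Qx_3^{-1}$. This subgroup has rank one, because $\theta(s_3)$ does not normalize $\langle Y\rangle$. So $x_1$, and therefore every $x_i$, is conjugate to the $\lambda$-th power of a standard generator. In particular all eigenvalues of all the $T_i$ lie in $K$.

The argument starting at \eqref{det} now applies to any two adjacent generators $s_i,s_j$. It puts $x_i$ and $x_j$ in a parabolic subgroup of rank two with the same label. By Theorem~\ref{parab}, $x_i$ is conjugate within that subgroup to the $\lambda$-th power of a standard generator. Lemma~\ref{dihedral} shows that $\lambda=1$ and that $(x_i,x_j)$ is conjugate to a pair of standard generators.

If $s_i$ and $s_j$ commute, then $x_i$ and $x_j$ are commuting conjugates of standard generators. They generate a bounded monoid, and Lemma~\ref{meet} gives the same conclusion.

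\emph{Step 4: extension to $\hat A$.}
We view $A$ as a subgroup of $\hat A$. For $x=gug^{-1}$, with $g\in A$ and $u\in S$, put $\dot x=g\dot ug^{-1}$ and $\ddot x=g\ddot ug^{-1}$. This does not depend on the choice of $(g,u)$. Indeed, suppose that $gug^{-1}=u'\in S$. The intersection of $g\langle\dot u,\ddot u\rangle g^{-1}$ and $\langle\dot u',\ddot u'\rangle$ is parabolic and contains $u'$, so it has rank two. By Theorem~\ref{parab} the two groups coincide. The linking numbers of the squares then show that $g$ conjugates $\dot u$ to $\dot u'$ and $\ddot u$ to $\ddot u'$.

By Step~3 and \eqref{blocks}, the elements $\dot x_i,\ddot x_i$ satisfy the defining relations of $\hat A$. So $\varphi$ extends to an endomorphism $\hat\varphi$ of $\hat A$ that sends standard generators to conjugates of standard generators. The induced endomorphism of $\hat W$ is onto, since its image contains $W$ and a reflection from each $W$-orbit. So $\hat\varphi$ is normalized. By Proposition~\ref{boundE}, $\hat\varphi(\hat A^+)$ is bounded. By Theorem~\ref{fold}, so is $\varphi(A^+)$.
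\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
The cyclic endomorphisms are those of type (1). The set of conjugates of endomorphisms of type (2) is stable under transvections and under composition with $\chi$. So by Proposition~\ref{normal} it suffices to treat a normalized endomorphism $\varphi$.

By Propositions~\ref{boundE} and~\ref{boundH}, the monoid $\varphi(A^+)$ is bounded. By Lemma~\ref{meet}, we may conjugate $\varphi$ so that $\varphi(s)\in A^+$ for all $s\in S$. The support of $\lk(\varphi(s)^2)$ is a single reflection. So Lemma~\ref{link}(4) gives $\varphi(s)=u_s^\lambda$ for some $u_s\in S$.

Since $\pi\varphi$ induces an automorphism of $W$, the map $s\mapsto u_s$ is an automorphism of $\Gamma$. Let $s,s'$ be adjacent, with label $m$. If $\lambda\ge2$, then no defining relation applies to the positive word $\Prod(u_s^\lambda,u_{s'}^\lambda,m)$. It is therefore different from $\Prod(u_{s'}^\lambda,u_s^\lambda,m)$, a contradiction. Hence $\lambda=1$, and $\varphi$ is a graph automorphism, which is inner.

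Finally, an endomorphism of type (2) is not cyclic. The integer $\ell(\varphi(s))=\varepsilon+k\ell(z)$ determines $(\varepsilon,k)$, because $\ell(z)>2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inj}]
An endomorphism of type (2) induces an automorphism of $\bar A$. It acts on $\langle z\rangle$ as multiplication by $\varepsilon+k\ell(z)$. This integer is never $0$, and it is $\pm1$ only when $k=0$. The assertions follow, $\chi$ being outer by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{other}]
By Theorem~\ref{perfect} it suffices to show that every homomorphism $\psi\colon A\to W'=W[\Gamma']$ is cyclic. Suppose that $\psi$ is not.

Let $\Gamma=E_n$. By Lemma~\ref{orth}, $W'$ contains the rotation subgroup of a copy of $W[E_n]$ in $O(n)$. This subgroup is irreducible, so $\Gamma'$ is $A_n$, $B_n$ or $D_n$. But its order is divisible by $3^4$ for $n=6,7$ and by $3^5$ for $n=8$, and the order of $W'$ is not.

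If $\Gamma=H_3$, then $W'$ is solvable, which is impossible. If $\Gamma=H_4$, then $W'$ is solvable unless $\Gamma'$ is $A_4$, $H_3$ or $H_3\sqcup A_1$. In these three cases $W'$ embeds in $W$ with index greater than $2$. This contradicts Proposition~\ref{finite}.
\end{proof}

\section{Proofs for endomorphisms of $A[\Gamma]/Z(A[\Gamma])$}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{quot}]
Let $\phi$ be an endomorphism of $\bar A$. We lift it to $A$, as is done in type $B_n$ in~\cite{PS2}. The images under $\phi$ of the standard generators are conjugate. So they have lifts $x_s\in A$ with a common exponent sum. Each defining relation of $A$ holds for the $x_s$ up to a power of $z$, and applying $\ell$ shows that this power is trivial. Hence $s\mapsto x_s$ is an endomorphism of $A$ that induces $\phi$.

By Theorem~\ref{main}, either $\phi$ is cyclic or it is conjugate to $\mathrm{id}$ or $\bar\chi$. The abelianization of $\bar A$ is $\Z/\ell(z)\Z$. This gives the description of the cyclic endomorphisms. It also separates $\mathrm{id}$ from $\bar\chi$, which acts on it by $-1$.
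\end{proof}

\section{Some open questions}\label{sec6}

Type $F_4$ is not covered by our argument. Its Coxeter group is solvable, and $A[F_4]$ maps onto $A[A_2]\times A[A_2]$, so the reduction in Proposition~\ref{normal} fails.

\begin{problem}
Classify the endomorphisms of $A[F_4]$. Does every non-injective one factor through $A[A_2]\times A[A_2]$?
\end{problem}

For a target of larger rank, the centralizer of a parabolic subgroup provides further transvections. The eigenvalues of a generator then need not lie in $K$.

\begin{problem}
Is every non-cyclic homomorphism $A[E_n]\to A[E_m]$, with $n<m$, obtained from the standard inclusion by conjugation, inversion, and multiplication of the generators by an element centralizing the image?
\end{problem}

In the affine types the prefix order is no longer a lattice, so Lemma~\ref{meet} would have to be replaced.

\begin{problem}
Is every non-cyclic endomorphism of $A[\tilde E_n]$, for $n=6,7,8$, an automorphism?
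\end{problem}

\begin{thebibliography}{99}
\bibitem{BP} M.~Blufstein, L.~Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023).
\bibitem{BS} E.~Brieskorn, K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972).
\bibitem{Cas} F.~Castel, \emph{Geometric representations of the braid groups}, Ast\'erisque 378 (2016).
\bibitem{CaP} F.~Castel, L.~Paris, \emph{Endomorphisms of Artin groups of type $D$}, Algebr. Geom. Topol. 25 (2025).
\bibitem{CKM} L.~Chen, K.~Kordek, D.~Margalit, \emph{Homomorphisms between braid groups}, arXiv:1910.00712.
\bibitem{CGW} A.~M.~Cohen, D.~A.~H.~Gijsbers, D.~B.~Wales, \emph{BMW algebras of simply laced type}, J. Algebra 286 (2005).
\bibitem{CoP} A.~M.~Cohen, L.~Paris, \emph{On a theorem of Artin}, J. Group Theory 6 (2003).
\bibitem{CW} A.~M.~Cohen, D.~B.~Wales, \emph{Linearity of Artin groups of finite type}, Israel J. Math. 131 (2002).
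\bibitem{Cr} J.~Crisp, \emph{Injective maps between Artin groups}, in: Geometric group theory down under, de Gruyter, 1999.
\bibitem{CGGW} M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses, B.~Wiest, \emph{On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. 352 (2019).
\bibitem{De} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972).
\bibitem{DHMS} R.~De Pool, P.~Huxford, D.~Minahan, J.~Schillewaert, \emph{Rigidity of maps between configuration spaces}, arXiv:2607.05826.
\bibitem{Di} F.~Digne, \emph{On the linearity of Artin braid groups}, J. Algebra 268 (2003).
\bibitem{DG} J.~L.~Dyer, E.~K.~Grossman, \emph{The automorphism groups of the braid groups}, Amer. J. Math. 103 (1981).
\bibitem{FP} N.~Franco, L.~Paris, \emph{On a theorem of Artin, II}, J. Group Theory 9 (2006).
\bibitem{GHP} F.~Gavazzi, I.~Haladjian, L.~Paris, \emph{Smallest quotients and profinite rigidity of irreducible spherical type Artin groups}, arXiv:2609.25940.
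\bibitem{Go} E.~Godelle, \emph{Morphismes injectifs entre groupes d'Artin--Tits}, Algebr. Geom. Topol. 2 (2002).
\bibitem{He} J.-Y.~H\'ee, \emph{Une d\'emonstration simple de la fid\'elit\'e de la repr\'esentation de Lawrence--Krammer--Paris}, J. Algebra 321 (2009).
\bibitem{HNRSV} S.~Hughes, T.~Ng, K.~Ragosta, N.~Scherich, Y.~Verberne, \emph{Spherical and affine Artin groups, finite quotients, and the isomorphism problem}, arXiv:2609.27171.
\bibitem{Kr} D.~Krammer, \emph{Braid groups are linear}, Ann. of Math. 155 (2002).
\bibitem{Ma1} I.~Marin, \emph{On the residual nilpotence of pure Artin groups}, J. Group Theory 9 (2006).
\bibitem{Ma2} I.~Marin, \emph{Sur les repr\'esentations de Krammer g\'en\'eriques}, Ann. Inst. Fourier 57 (2007).
\bibitem{MP} R.~V.~Moody, J.~Patera, \emph{Quasicrystals and icosians}, J. Phys. A 26 (1993).
\bibitem{MR} J.~Mulholland, D.~Rolfsen, \emph{Local indicability and commutator subgroups of Artin groups}, arXiv:math/0606116.
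\bibitem{Or} S.~Yu.~Orevkov, \emph{Homomorphisms of commutator subgroups of braid groups with small number of strings}, Ann. Fac. Sci. Toulouse Math. 33 (2024).
\bibitem{Pa} L.~Paris, \emph{Artin monoids inject in their groups}, Comment. Math. Helv. 77 (2002); numbering as in arXiv:math/0102002.
\bibitem{PS1} L.~Paris, I.~Soroko, \emph{Endomorphisms of Artin groups of type $\tilde A_n$}, preprint, 2024.
\bibitem{PS2} L.~Paris, I.~Soroko, \emph{Endomorphisms of Artin groups of type $B_n$}, arXiv:2409.12552.
\bibitem{PS3} L.~Paris, I.~Soroko, \emph{Automorphisms of the Artin group of type $D_5$}, arXiv:2606.26082.
\end{thebibliography}

\end{document}
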